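# When do Wishart spectra and last-passage times have the same joint law?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dieker and Warren proved that the largest-eigenvalue process of a generalized Wishart matrix has the law of a last-passage process whose endpoint moves along a line. We determine all families of starting points and endpoints for which such an identity holds. For every choice of parameters, it holds if and only if any two of the corresponding rectangles are disjoint, cross, or lie in a common row or column. In that case the full spectra agree jointly with the multi-path last-passage times.

## 1. Introduction

A *box* is a set $R=I\times J\subset\mathbb Z^2$, where $I$ (the rows) and $J$ (the columns) are nonempty finite intervals. Order cells coordinatewise. A *path* in $R$ is a maximal chain, that is, an up-right path from $\min R$ to $\max R$. For nonnegative weights $w$, define the vector $\operatorname{sh}_R(w)$ by
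$$
\operatorname{sh}_R(w)_1+\dots+\operatorname{sh}_R(w)_k=\max_{\gamma_1,\dots,\gamma_k}\ \sum_{u\in\gamma_1\cup\dots\cup\gamma_k}w_u ,\qquad 1\le k\le\min(|I|,|J|),
$$
where the $\gamma_l$ are paths in $R$. Its first coordinate is the last-passage time $Y_R(w)$.

For a complex array $A$, let $A_R$ be the submatrix indexed by $R$. Let $\operatorname{sp}_R(A)$ be the decreasing vector of its $\min(|I|,|J|)$ squared singular values. The first coordinate is $\|A_R\|^2$, the largest eigenvalue of $A_RA_R^*$.

Given rates $r_{ij}>0$, let $A_{ij}$ be independent centred circular complex Gaussians with $\mathbb E|A_{ij}|^2=1/r_{ij}$. Let $W_{ij}$ be independent exponential variables with rates $r_{ij}$.

### Previous results

For a single box, $\|A_R\|^2\overset d=Y_R(W)$ was proved by Johansson [J] for constant rates, by Baik, Ben Arous and Péché [BBP] for $r_{ij}=\pi_i$, and by Borodin and Péché [BP] for $r_{ij}=\pi_i+\hat\pi_j$. Dieker and Warren [DW] proved the joint identity for the boxes $[1,N]\times[1,n]$, $n\ge1$, with $r_{ij}=\pi_i+\hat\pi_j$. Their proof matches the full spectra and builds on the constant-rate case [De, FR].

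Later extensions treat a single chain of boxes for other ensembles, such as multiple Laguerre and Jacobi–Piñeiro matrices [AMW] and matrix products [BS]. In the Brownian setting, Ferrari and Frings [FF] matched GUE minors with a particle system along space-like paths, and stressed that the connection is only partial. Alekseev, Podkopaeva and Szenes [APS] gave a tropical description of the spectral law of a sum of two invariant Hermitian matrices.

The shift invariance of Borodin, Gorin and Wheeler [BGW] and Dauvergne [Da] allows a chain of mutually crossing boxes to be moved to a common corner. Combined with the usual Markov-chain argument along down-right paths, it puts such chains within reach of existing methods. I know of no earlier result that treats general families or determines exactly when the identity fails.

### New results

Call $R=I\times J$ and $R'=I'\times J'$ **compatible** if at least one of the following holds:

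- they are disjoint;
- they *cross*, meaning that $I\subseteq I'$ and $J\supseteq J'$, or $I\supseteq I'$ and $J\subseteq J'$;
- they lie in one common row or in one common column.

**Theorem 1.** *Let $\mathcal F$ be any family of boxes, and fix any parameters with $r_{ij}=\pi_i+\hat\pi_j>0$ on their union. The following are equivalent.*

1. *The boxes of $\mathcal F$ are pairwise compatible.*
2. $(\operatorname{sp}_R(A))_{R\in\mathcal F}\overset d=(\operatorname{sh}_R(W))_{R\in\mathcal F}$.
3. $(\|A_R\|^2)_{R\in\mathcal F}\overset d=(Y_R(W))_{R\in\mathcal F}$.

*The implication (1)⇒(2) holds more generally if $r_{ij}=\pi^R_i+\hat\pi^R_j$ on each $R\in\mathcal F$, with parameters that may depend on $R$. The implication (3)⇒(1) holds for arbitrary positive rates.*

The theorem of [DW] is (3) for $\mathcal F=\{[1,N]\times[1,n]:n\geq1\}$. Here are two other special cases.

- For the boxes $[1,m]\times[1,n]$, the identity holds on a set of endpoints $(m,n)$ exactly when no two of them satisfy $m<m'$ and $n<n'$.
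- Let $M(n)$ be the $N\times N$ Wishart process of [DW], with $N\ge2$. The largest eigenvalues of a family of increments $M(t)-M(s)$ agree jointly with the passage times from $(1,s+1)$ to $(N,t)$ exactly when the intervals $(s,t]$ are pairwise nested or disjoint.

A general compatible family has no common corner and no linear order. It can branch in both coordinates and contain rings of boxes, each crossing the next. Our proof uses no Markov property or explicit joint density.

Singular values are unchanged by permutations of rows and columns. This gives a consequence for percolation alone.

**Corollary 2.** *Take i.i.d. exponential or geometric weights and a finite family of boxes, any two of which are disjoint or cross. The joint law of the vectors $\operatorname{sh}_R$ depends only on the numbers of rows and columns of each box and on which pairs of boxes intersect.*

Many instances of Corollary 2 are among the hidden invariances of [Da], which also cover configurations with incompatible pairs.

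**Method.** To each box we attach projections depending on $q\in(0,1]$. As $q\to0$ they measure $\operatorname{sh}_R$. At $q=1$ they measure $\operatorname{sp}_R$ in a semiclassical limit. For compatible boxes they commute, so the trace of their product is an integer and cannot depend on $q$. The converse is proved by comparing small-ball volumes.

The projections come from quantum Howe duality [Z]. The link between $q=0$ and the Robinson–Schensted–Knuth (RSK) correspondence is due to Date, Jimbo and Miwa [DJM] and Kashiwara [K]. We prove the versions we need. The idea of deforming a spectral problem to a tropical one while preserving a measure appears in [APS].

## 2. Standard facts

For $0<q<1$ put $[k]=(q^k-q^{-k})/(q-q^{-1})$, and put $[k]=k$ at $q=1$. Partitions are padded with zeros when necessary.

**(F1) Quantum $\mathfrak{gl}_m$** [KS, Ch. 7; CP, §10.1]. Let $0<q\le1$, where $q=1$ means the ordinary enveloping algebra. The symmetric power representations of $U_q(\mathfrak{gl}_m)$ have orthonormal weight bases $|x\rangle$, with $x\in\mathbb Z_+^m$ of fixed sum, and
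$$
E_i|x\rangle=\sqrt{[x_i+1][x_{i+1}]}\,|x+\delta_i-\delta_{i+1}\rangle,\qquad F_i=E_i^*,\qquad H_i|x\rangle=(x_i-x_{i+1})|x\rangle .
$$
On a tensor product, $E_i$ acts by $E_i\otimes q^{H_i/2}+q^{-H_i/2}\otimes E_i$, and likewise for $F_i$. One has $[E_i,F_i]=[H_i]$.

Tensor products of symmetric powers are direct sums of irreducibles $V_\lambda$, whose characters are the Schur polynomials $s_\lambda$. The vectors of $V_\lambda$ killed by all $E_i$ form a line of weight $\lambda$, which generates $V_\lambda$ under the $F_i$.

**(F2) RSK and bracketing** [LLT]. Encode $w\in\mathbb Z_+^{I\times J}$ as a word by reading the columns in order, writing column $j$ as the weakly increasing word with $w_{ij}$ letters $i$. RSK is a bijection from such arrays to pairs of semistandard tableaux of equal shape, with entries in $I$ and $J$ respectively. By Greene's theorem the shape is $\operatorname{sh}_R(w)$.

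Treat each letter $i+1$ as an opening bracket and each $i$ as a closing bracket. The unmatched letters form a word $i^s(i+1)^t$. The operator $\tilde e_i$ changes the leftmost unmatched $i+1$ into $i$, and gives zero if $t=0$. Where it is nonzero, it maps arrays injectively to arrays and preserves the shape.

If all $\tilde e_i$ kill $w$, then for each $\ell$ the $\ell$-th row of the first tableau contains only the $\ell$-th element of $I$. In particular, the vector of row sums of $w$ equals its shape.

**(F3) Gelfand invariants** [M, §7.1]. Let $X_{ab}$ be the standard generators of $\mathfrak{gl}_m$. The element
$$
\Gamma_k=\sum_{a_1,\dots,a_k} X_{a_1a_2}X_{a_2a_3}\cdots X_{a_ka_1}
$$
acts on $V_\lambda$ by a scalar $c_k(\lambda)$. This scalar is $\sum_i\lambda_i^k$ plus a polynomial in $\lambda$ of degree less than $k$.

**(F4) B-splines** [CS]. Let $\xi_1,\dots,\xi_{d+2}$ be real numbers, not all equal, and let $\tau$ be uniform on the simplex $\{\tau\in\mathbb R_+^{d+2}:\sum\tau_l=1\}$. The density of $\sum\tau_l\xi_l$ is the B-spline of degree $d$ with these knots. It is $C^{d-\mu}$ near any point that occurs $\mu\le d$ times among the knots.

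## 3. Commuting projections

It suffices to treat finite families $\mathcal F$. Let $\Lambda$ be the union of the boxes. Let $\mathcal H$ be the span of orthonormal vectors $|w\rangle$, $w\in\mathbb Z_+^\Lambda$, and let $\mathcal H_N$ be the finite-dimensional subspace with $\sum w_u=N$. All our operators preserve each $\mathcal H_N$, and continuity and limits are understood on these subspaces. For a box $R$ we have $\mathcal H=\mathcal H^R\otimes\mathcal H^{\Lambda\setminus R}$, with the evident notation.

For distinct cells $u,v$ set
$$
T_{u\leftarrow v}|w\rangle=\sqrt{[w_u+1][w_v]}\;|w+\delta_u-\delta_v\rangle ,
$$
which is zero if $w_v=0$. Then $T_{u\leftarrow v}^*=T_{v\leftarrow u}$. For $R=I\times J$ and $i,i+1\in I$, put $h_l=w_{il}-w_{i+1,l}$ for $l\in J$, and define
$$
E_i^R=\sum_{j\in J}q^{(\sum_{l>j}h_l-\sum_{l<j}h_l)/2}\;T_{(i,j)\leftarrow(i+1,j)},\qquad F_i^R=(E_i^R)^*.
$$
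The *row operators* of $R$ are these operators together with multiplication by the row sums $\sum_{j\in J}w_{ij}$, $i\in I$. They give the action (F1) of $U_q(\mathfrak{gl}_{|I|})$ on the tensor product of the columns of $R$. The *column operators* are $\widehat E_j^R$, $\widehat F_j^R$ and the column sums, defined by exchanging the two coordinates.

**Lemma 3.** *If $I\subseteq I'$ and $J\supseteq J'$, then every row operator of $R=I\times J$ commutes with every column operator of $R'=I'\times J'$.*

*Proof.* By the two inclusions, the column operators of $R'$ preserve the row sums of $R$, and the row operators of $R$ preserve the column sums of $R'$. After taking adjoints, it remains to show that $E=E_i^R$ commutes with $\widehat E=\widehat E_j^{R'}$ and $\widehat F=\widehat F_j^{R'}$.

A summand of $E$ in a column other than $j,j+1$ does not change those two columns, and depends on them only through $h_j+h_{j+1}$. It therefore commutes with every summand of $\widehat E$ and $\widehat F$. Symmetrically, a summand of $\widehat E$ or $\widehat F$ in a row other than $i,i+1$ commutes with every summand of $E$.

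The remaining summands change only the block $\{i,i+1\}\times\{j,j+1\}$, which lies in $R\cap R'$. Cells outside this block contribute a common scalar factor to each operator. Write $(a,b,c,d)=(w_{ij},w_{i,j+1},w_{i+1,j},w_{i+1,j+1})$, and name the four cells by the same letters. We are reduced to
$$
\begin{aligned}
E&=q^{(b-d)/2}T_{a\leftarrow c}+q^{(c-a)/2}T_{b\leftarrow d},\\
\widehat E&=q^{(c-d)/2}T_{a\leftarrow b}+q^{(b-a)/2}T_{c\leftarrow d},\\
\widehat F&=q^{(c-d)/2}T_{b\leftarrow a}+q^{(b-a)/2}T_{d\leftarrow c}.
\end{aligned}
$$
A summand of $E$ commutes with a summand of $\widehat E$ or $\widehat F$ having the same source or the same target, because each multiplies the other's prefactor by the same power $q^{\pm1/2}$. The other terms give
$$
\begin{aligned}
[E,\widehat E]\,|a,b,c,d\rangle&=q^{-(a+d+1)/2}\sqrt{[a+1][d]}\,\big(f(b,c)-f(c,b)\big)\,|a+1,b,c,d-1\rangle,\\
[E,\widehat F]\,|a,b,c,d\rangle&=q^{(b+c-1)/2}\sqrt{[b+1][c]}\,\big(g(a,d)-g(d,a)\big)\,|a,b+1,c-1,d\rangle,
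\end{aligned}
$$
where $f(b,c)=q^{b+1}[c+1]+q^c[b]$ and $g(a,d)=q^{1-d}[a]+q^{-a}[d+1]$. Both functions are symmetric, since
$$
\begin{aligned}
(q-q^{-1})f&=q^{b+c+2}+q^{b+c}-q^{b-c}-q^{c-b},\\
(q-q^{-1})g&=q^{1+a-d}+q^{1+d-a}-q^{1-a-d}-q^{-1-a-d}.
\end{aligned}
$$
The case $q=1$ follows by continuity. ∎

Taking $R'=R$ gives two commuting semisimple actions on each graded piece of $\mathcal H^R$. Their joint character is $\prod_{i,j}(1-x_iy_j)^{-1}$, which equals $\sum_\lambda s_\lambda(x)s_\lambda(y)$ by Cauchy's identity. Hence
$$
\mathcal H^R=\bigoplus_\lambda V_\lambda^I\otimes V_\lambda^J, \tag{3.1}
$$
where $\lambda$ runs over partitions with at most $\min(|I|,|J|)$ parts. The summands are orthogonal because the set of row operators is closed under adjoints. Let $P_\lambda^R(q)$ be the orthogonal projection onto the $\lambda$-summand, tensored with the identity on $\mathcal H^{\Lambda\setminus R}$.

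**Proposition 4.**

- (a) *An operator commuting with all row operators of $R$, or with all column operators of $R$, commutes with every $P^R_\lambda(q)$.*
- (b) *If $R$ and $R'$ are compatible, then $P_\lambda^R(q)$ and $P_\mu^{R'}(q)$ commute.*
- (c) *$P_\lambda^R(q)$ is continuous in $q\in(0,1]$.*

*Proof.* (a) The decomposition (3.1) is the isotypic decomposition for each of the two actions separately. An intertwining operator preserves every isotypic component.

(b) Disjoint boxes act on different tensor factors. If a box lies in one row or column, its projections are diagonal: they fix the value of $\sum_{u\in R}w_u$. This settles the third kind of compatibility.

Suppose now that $I\subseteq I'$ and $J\supseteq J'$. By Lemma 3 and (a), every column operator of $R'$ commutes with $P_\lambda^R(q)$. Applying (a) to $R'$ shows that $P_\lambda^R(q)$ commutes with $P_\mu^{R'}(q)$.

(c) Let $K_\lambda(q)\subset\mathcal H^R$ be the space of vectors with row sums $\lambda$ that are killed by all $E_i^R$. By (3.1) its dimension is $\dim V^J_\lambda$, independent of $q$. It is thus the kernel of a continuous family of linear maps of constant rank, so its orthogonal projection $Q(q)$ is continuous.

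The $\lambda$-summand of (3.1) is the range of $\sum_{\mathbf i}F_{\mathbf i}Q(q)F_{\mathbf i}^*$, where $F_{\mathbf i}$ runs over all products of at most $|\lambda||I|$ operators $F_i^R$. This is again a continuous family of constant rank, so the projection onto its range is continuous. ∎

## 4. The limit $q\to0$

The *polar part* of a linear map $X$ is the partial isometry $e$ with $X=e(X^*X)^{1/2}$ and $\ker e=\ker X$. The polar part of $X^*$ is $e^*$.

**Lemma 5.** *Suppose that $X(q)\to X_0$ as $q\to0$, with $X_0^*X_0=1$. Let $D(q)=\operatorname{diag}(q^{n_k})$ with distinct exponents $n_k$. Then the polar part of $X(q)D(q)$ tends to $X_0$.*

*Proof.* For small $q$ we have $XD=eB$, with $e$ an isometry and $B$ positive definite. Put $U=BD^{-1}$. Then $X=eU$, so $U^*U=X^*X\to1$. Moreover $U_{kk}>0$, and $|U_{kl}|=q^{n_k-n_l}|U_{lk}|\to0$ whenever $n_k>n_l$.

After ordering the exponents, every limit point of $U$ is therefore unitary and triangular with nonnegative diagonal. So $U\to1$ and $e\to X_0$. ∎

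Fix $R$. Regard $\tilde e_i$ as a linear operator on $\mathcal H^R$, and let $e_i(q)$ be the polar part of $E_i^R$.

**Lemma 6.** *As $q\to0$, $e_i(q)\to\tilde e_i$.*

*Proof.* Fix the entries outside rows $i,i+1$, and fix the sums $a_j=w_{ij}+w_{i+1,j}$. The resulting invariant subspace is $L_{a_1}\otimes\dots\otimes L_{a_n}$, where $n=|J|$ and $L_a$ has orthonormal basis $v_0,\dots,v_a$ with
$$
Ev_k=\sqrt{[a-k+1][k]}\,v_{k-1},\qquad Hv_k=(a-2k)v_k .
$$
Here $v_k$ corresponds to the word $i^{a-k}(i+1)^k$, and vectors with indices out of range are zero. The case $n=1$ is immediate.

*Two factors.* Since $[k]\sim q^{1-k}$ for $k\geq1$, on $L_a\otimes L_b$ we have
$$
q^{(a+b-1)/2}E(v_k\otimes v_l)=(1+o(1))\,q^{b-l}\,v_{k-1}\otimes v_l+(1+o(1))\,q^{k}\,v_k\otimes v_{l-1}.
$$
This operator maps the level $k+l=s$ to the level $s-1$, so its polar part can be computed level by level.

If $s>b$, then $k>b-l\ge0$ on level $s$. Lemma 5 with $D=\operatorname{diag}(q^{b-l})$ shows that the polar part tends to $v_k\otimes v_l\mapsto v_{k-1}\otimes v_l$.

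If $1\le s\le b$, consider the adjoint on level $s-1$. Up to factors $1+o(1)$, it sends $v_k\otimes v_l$ to $q^{b-l}v_{k+1}\otimes v_l+q^kv_k\otimes v_{l+1}$, and here $b-l>k\ge0$. Lemma 5 with $D=\operatorname{diag}(q^k)$ shows that its polar part tends to $v_k\otimes v_l\mapsto v_k\otimes v_{l+1}$.

The polar part of $E$ therefore tends to
$$
v_k\otimes v_l\longmapsto
\begin{cases}v_{k-1}\otimes v_l,&k>b-l,\\ v_k\otimes v_{l-1},&k\le b-l.\end{cases}\tag{4.1}
$$

*Induction.* Let $E'$ be the operator on the first $n-1$ factors, and assume that its polar part $e'(q)$ tends to the bracketing operator $\tilde e'$. The basis of that space splits into strings $u_0,\dots,u_a$, where $u_k$ has unmatched part $i^{a-k}(i+1)^k$ and $\tilde e'u_k=u_{k-1}$.

The projection $1-e'(q)^*e'(q)$ onto $\ker E'$ tends to the projection onto the span of the string heads $u_0$. Project the heads onto $\ker E'$ and orthonormalize within each weight space. This gives orthonormal highest-weight vectors $u_0(q)\to u_0$. Since $F'=E'^*$ and $[E',F']=[H']$, they generate mutually orthogonal copies of the modules $L_a$. The standard bases of these copies are $u_k(q)=(e'(q)^*)^ku_0(q)$, and $u_k(q)\to u_k$.

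Apply the two-factor case to each copy tensored with the last factor $L_b$. The limit is (4.1) with $u_k$ in place of the first $v_k$. This is the bracketing rule, because an unmatched $i+1$ survives in the first $n-1$ columns exactly when $k$ exceeds the number $b-l$ of letters $i$ in the last column. ∎

**Proposition 7.** *As $q\to0$, $\;P_\lambda^R(q)|w\rangle\to\mathbf 1\{\operatorname{sh}_R(w)=\lambda\}\,|w\rangle$.*

*Proof.* We work in $\mathcal H^R$. Let $K_\lambda(0)$ be the space of vectors with row sums $\lambda$ that are killed by all $\tilde e_i$. Each $\tilde e_i$ is a partial injection of the basis, so this space is spanned by basis vectors. By (F2), these all have the same first tableau, of shape $\lambda$. Counting second tableaux gives
$$
\dim K_\lambda(0)\le\dim V_\lambda^J=\dim K_\lambda(q).
$$
By Lemma 6, every subsequential limit of the subspaces $K_\lambda(q)$ is contained in $K_\lambda(0)$. Hence $K_\lambda(q)\to K_\lambda(0)$.

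Suppose that $\operatorname{sh}_R(w)=\lambda$. Apply operators $\tilde e_i$ to $w$ for as long as a nonzero result is possible. By (F2) we reach an array $w^0$ with $|w^0\rangle\in K_\lambda(0)$, and $|w\rangle=\tilde e_{i_1}^*\cdots\tilde e_{i_p}^*|w^0\rangle$ for some indices. Choose $v(q)\in K_\lambda(q)$ tending to $|w^0\rangle$. The vectors
$$
e_{i_1}(q)^*\cdots e_{i_p}(q)^*\,v(q)
$$
tend to $|w\rangle$. They lie in the range of $P_\lambda^R(q)$, because this projection commutes with $E_i^R$ and $F_i^R$ and hence with their polar parts. Thus $P_\lambda^R(q)|w\rangle\to|w\rangle$. By orthogonality, $P_\mu^R(q)|w\rangle\to0$ for $\mu\ne\lambda$. ∎

## 5. Proof of (1)⇒(2) and of Corollary 2

Let $G_u$, $u\in\Lambda$, be independent with $\mathbb P(G_u=k)=(1-p_u)p_u^k$, where $0<p_u<1$. Define $\rho|w\rangle=\mathbb P(G=w)|w\rangle$. A trace on $\mathcal H$ means the sum of the traces on the spaces $\mathcal H_N$.

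**Proposition 8.** *Let $\mathcal F$ be pairwise compatible, and suppose that $p_{ij}=\alpha_i^R\beta_j^R$ on each $R\in\mathcal F$. Then for all partitions $\lambda^R$ and all $q\in(0,1]$,*
$$
\mathbb P\big(\operatorname{sh}_R(G)=\lambda^R\text{ for all }R\in\mathcal F\big)=\operatorname{tr}\Big(\rho\prod_{R\in\mathcal F}P^R_{\lambda^R}(q)\Big).
$$

*Proof.* For each $R$, the operator $\rho$ is a product of a function of the row sums of $R$, a function of its column sums, and a function of the entries outside $R$. By Proposition 4(a), each factor commutes with $P_\lambda^R(q)$.

By Proposition 4(b) and (c), $\Pi(q)=\prod_RP^R_{\lambda^R}(q)$ is therefore a continuous family of orthogonal projections commuting with $\rho$. Let $\mathcal E$ be an eigenspace of $\rho$ in $\mathcal H_N$. It is spanned by basis vectors and does not depend on $q$. The trace of $\Pi(q)$ on $\mathcal E$ is continuous and integer-valued, so it is constant.

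By Proposition 7, this constant is the number of basis vectors $|w\rangle\in\mathcal E$ with $\operatorname{sh}_R(w)=\lambda^R$ for all $R$. Multiply by the eigenvalue and sum over $\mathcal E$ and $N$. ∎

**Proof of (1)⇒(2).** Suppose that $r_{ij}=\pi_i^R+\hat\pi_j^R$ on each box. Put $G_u=\lfloor W_u/\varepsilon\rfloor$. Then $p_u=e^{-\varepsilon r_u}$, so Proposition 8 applies. We use it at $q=1$.

Identify $|w\rangle$ with the monomial $z^w/\sqrt{w!}$, so that $T_{u\leftarrow v}=z_u\partial_v$. The row action of $R=I\times J$ is then given by $X_{ab}=\sum_{j\in J}z_{aj}\partial_{bj}$. Let $\Gamma_k^R$ be its Gelfand invariants. By (F3), $\Gamma_k^R=\sum_\lambda c_k(\lambda)P_\lambda^R(1)$, where $c_k$ depends on $|I|$. For any $R_1,\dots,R_n\in\mathcal F$, with repetitions allowed, and any $k_1,\dots,k_n\ge1$, Proposition 8 gives
$$
\mathbb E\prod_t c_{k_t}\big(\operatorname{sh}_{R_t}(G)\big)=\operatorname{tr}\Big(\rho\prod_t\Gamma_{k_t}^{R_t}\Big).\tag{5.1}
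$$
The sums converge absolutely, since $\rho$ decays geometrically in $N$ and everything else grows polynomially. Put $K=\sum k_t$, multiply (5.1) by $\varepsilon^K$, and let $\varepsilon\to0$.

The map $\operatorname{sh}_R$ is continuous and homogeneous of degree one, and its coordinates are bounded by the total weight. By dominated convergence the left side tends to $\mathbb E\prod_t\sum_i\operatorname{sh}_{R_t}(W)_i^{k_t}$.

On the right side, move all derivatives to the right:
$$
\prod_t\Gamma_{k_t}^{R_t}=\sum_{|\alpha|=|\beta|\le K}b_{\alpha\beta}\,z^\alpha\partial^\beta .
$$
Commutators only produce terms of lower degree, so
$$
\sum_{|\alpha|=|\beta|=K}b_{\alpha\beta}A^\alpha\bar A^\beta=\prod_t\operatorname{tr}\big((A_{R_t}A_{R_t}^*)^{k_t}\big).
$$
The factorial moments of geometric variables and the moments of complex Gaussians give
$$
\operatorname{tr}(\rho\, z^\alpha\partial^\beta)=\delta_{\alpha\beta}\prod_u\frac{\alpha_u!}{(e^{\varepsilon r_u}-1)^{\alpha_u}},\qquad
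\mathbb E A^\alpha\bar A^\beta=\delta_{\alpha\beta}\prod_u\frac{\alpha_u!}{r_u^{\alpha_u}} .
$$
Only the terms with $|\alpha|=K$ survive in the limit. We obtain
$$
\mathbb E\prod_t\sum_i\operatorname{sh}_{R_t}(W)_i^{k_t}=\mathbb E\prod_t\sum_i\operatorname{sp}_{R_t}(A)_i^{k_t}.\tag{5.2}
$$

Now permute the coordinates of each vector $\operatorname{sh}_R(W)$ and $\operatorname{sp}_R(A)$ by independent uniform permutations. Power sums generate the symmetric polynomials, so by (5.2) the two permuted families have the same mixed moments. Their coordinates are bounded by $\sum W_u$ and $\sum|A_u|^2$ respectively, and these sums have a finite exponential moment. The moments therefore determine the laws. Sorting each vector gives (2). ∎

The implication (2)⇒(3) is immediate.

**Proof of Corollary 2.** Let $R_\alpha=I_\alpha\times J_\alpha$ and $R'_\alpha=I'_\alpha\times J'_\alpha$ be two such families of distinct boxes, with the same dimensions and the same intersecting pairs. Write $\alpha\preceq\beta$ if $I_\alpha\subseteq I_\beta$ and $J_\alpha\supseteq J_\beta$. This holds exactly when the boxes meet, $|I_\alpha|\le|I_\beta|$ and $|J_\alpha|\ge|J_\beta|$. Both families thus define the same partial order.

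We construct, by upward induction, bijections $\sigma_\beta:I_\beta\to I'_\beta$ that extend $\sigma_\alpha$ whenever $\alpha\prec\beta$. The maximal indices $\alpha\prec\beta$ are pairwise incomparable, so their boxes are disjoint. Their column sets all contain $J_\beta$, so their row sets are disjoint. The same holds in the second family. The corresponding maps $\sigma_\alpha$ therefore have a common extension $\sigma_\beta$. Downward induction likewise gives bijections $\tau_\alpha:J_\alpha\to J'_\alpha$ extending $\tau_\beta$ whenever $\alpha\prec\beta$.

The maps $\sigma_\alpha\times\tau_\alpha$ agree on overlaps, and so do their inverses. They glue to a bijection between the two unions, which maps each $R_\alpha$ to $R'_\alpha$ by relabelling its rows and columns. This preserves singular values and the law of an i.i.d. Gaussian array, so (2) gives the exponential case.

The relabelling also carries $P^{R_\alpha}_\lambda(1)$ to $P^{R'_\alpha}_\lambda(1)$, since at $q=1$ these are the isotypic projections for the usual general linear group actions on polynomials. Proposition 8 gives the geometric case. ∎

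## 6. Proof of (3)⇒(1)

Let $R=I\times J$ and $R'=I'\times J'$ be incompatible, and let the rates be arbitrary positive numbers. Suppose, for a contradiction, that
$$
(\|A_R\|^2,\|A_{R'}\|^2)\overset d=(Y_R(W),Y_{R'}(W)).
$$
Let $S=R\cap R'$ have $a$ rows and $b$ columns, and put
$$
k=|I|+|J|-a-b,\qquad k'=|I'|+|J'|-a-b,\qquad d=|R\cup R'|.
$$
Normalize Lebesgue measure on $\mathbb C$ so that the unit disc has area one. For $x,y>0$ define
$$
\begin{aligned}
V(x,y)&=\operatorname{vol}\{w\in\mathbb R_+^{R\cup R'}:Y_R(w)\le x,\ Y_{R'}(w)\le y\},\\
\widehat V(x,y)&=\operatorname{vol}\{X\in\mathbb C^{R\cup R'}:\|X_R\|^2\le x,\ \|X_{R'}\|^2\le y\}.
\end{aligned}
$$
As $\varepsilon\to0$, the two joint distribution functions at $(\varepsilon x,\varepsilon y)$ are asymptotic to $\varepsilon^d\prod_ur_u$ times $V(x,y)$ and $\widehat V(x,y)$ respectively. Hence
$$
V=\widehat V.\tag{6.1}
$$
This statement no longer involves the rates. Below, "const" denotes a positive constant.

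### 6.1. The matrix volume

Let $c\in\mathbb C^S$ with $\|c\|<1$. The set of extensions of $c$ to a matrix on $R$ of norm at most one has volume
$$
\mathrm{const}\cdot\det(1-cc^*)^k.\tag{6.2}
$$
This is Hua's classical computation. If $\|X\|<1$, the substitution $v=(1-XX^*)^{1/2}v'$ gives
$$
\int_{\|(X\ v)\|\le1}\det(1-XX^*-vv^*)^l\,dv=\mathrm{const}\cdot\det(1-XX^*)^{l+1}.
$$
The same holds for an added row, since $\det(1-XX^*)=\det(1-X^*X)$. Integrating out the $k$ extra rows and columns one at a time proves (6.2). We draw two consequences.

**(M1)** *The function $x\mapsto\widehat V(x,1)$ is not $C^{k+k'+1}$ near $x=1$.*

Apply (6.2) to both boxes, rescale, and integrate over the squared singular values of $c$. This gives $\widehat V(x,1)=\mathrm{const}\cdot x^\nu\,\Phi(\min(x,1),x)$ for some integer $\nu$, where $\Phi$ is the polynomial
$$
\Phi(z,x)=\int_{[0,z]^{\min(a,b)}}\prod_{i<j}(t_i-t_j)^2\prod_it_i^{|a-b|}(x-t_i)^k(1-t_i)^{k'}\,dt .
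$$
We have $\partial_z\Phi=(x-z)^k(1-z)^{k'}\Psi(z,x)$ for a polynomial $\Psi$ with $\Psi(1,1)>0$. The difference of the two branches, $\Phi(x,x)-\Phi(1,x)=\int_1^x\partial_z\Phi\,dz$, thus vanishes at $x=1$ to order exactly $k+k'+1$. This proves (M1).

**(M2)** *Let $\Omega$ be uniform on the operator-norm unit ball of $\mathbb C^{R'}$. Put $\theta=\mathbb E|\Omega_u|^2>0$, which is independent of $u$ by symmetry. Then, as $y\to0$,*
$$
\widehat V(1,y)=\mathrm{const}\cdot y^{|R'|}\big(1-kab\,\theta\, y+O(y^2)\big).
$$

Indeed, (6.2) gives $\widehat V(1,y)=\mathrm{const}\cdot y^{|R'|}\,\mathbb E\det(1-y\,\Omega_S\Omega_S^*)^k$ for $y<1$.

For the percolation analogue, let $\omega$ be uniform on $\mathcal B=\{w\in\mathbb R_+^{R'}:Y_{R'}(w)\le1\}$. Then
$$
V(1,y)=\mathrm{const}\cdot y^{|R'|}\,\mathbb E\,\phi(y\,\omega_S),\qquad
\phi(c)=\operatorname{vol}\{v\in\mathbb R_+^{R\setminus S}:Y_R(v,c)\le1\}.\tag{6.3}
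$$
Note that $Y_S(\omega_S)\le1$.

### 6.2. Three cases

Let $D$ be the set of cells of $R\cup R'$ that are strictly smaller than $\min S$ or strictly larger than $\max S$ in the coordinatewise order. Suppose that $R$ has $s$ rows and $t$ columns before those of $S$, and $\bar s$ rows and $\bar t$ columns after them. Then
$$
|D\cap R|=k+st+\bar s\bar t,
$$
and similarly for $R'$. Since $D\cap S=\emptyset$, we get $|D|\ge k+k'$.

Up to transposition, translation and exchange of the two boxes, one of the following holds.

- **Case A.** $|D|>k+k'$.
- **Case B.** $R=[1,m]\times[1,n]$ and $S=[m-a+1,m]\times[1,b]$, with $a<m$ and $b<n$.
- **Case C.** $R=[1,m]\times[1-k,b]$ and $R'=[1,m]\times[1,n]$, with $m\ge2$, $k\ge1$ and $1\le b<n$.

To see this, suppose that Case A fails. Then $st=\bar s\bar t=0$ for both boxes. If $S$ has both fewer rows and fewer columns than one of the boxes, then for that box either exactly $s,\bar t$ or exactly $t,\bar s$ are positive. This is Case B.

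Otherwise we have ($I\subseteq I'$ or $J\subseteq J'$) and ($I'\subseteq I$ or $J'\subseteq J$). As the boxes do not cross, after transposing we have $I=I'$, while $J$ and $J'$ overlap without being nested. Incompatibility forces $|I|\ge2$. This is Case C.

### Case A: the percolation volume is too smooth

For paths $\gamma$ in $R$ and $\gamma'$ in $R'$, let $K_{\gamma\gamma'}\subset\mathbb R_+^{R\cup R'}$ be the polyhedral cone of weights for which both paths are maximizers. These cones cover the orthant and overlap in null sets. Both $Y_R$ and $Y_{R'}$ are linear on each of them.

*Claim. If $v$ spans an extreme ray of $K_{\gamma\gamma'}$ and $Y_R(v)=Y_{R'}(v)$, then $v$ vanishes on $D$.*

Suppose that $v_u>0$ for some $u\in D$. By symmetry we may take $u\in R$ and $u<\min S$. Let $Z$ be the set of minimal elements of $\{z\in R:v_z>0\}$. Every cell of $S$ is larger than $u$, so $Z$ misses $S$ and hence misses $R'$.

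Every path in $R$ meets the antichain $Z$ at most once. Every maximizing path for $v$ meets $Z$, since otherwise a smaller cell of positive weight could be inserted before its first cell of positive weight. It follows that $\mathbf 1_Z$ and $v-\varepsilon\mathbf 1_Z$ both lie in $K_{\gamma\gamma'}$ for small $\varepsilon>0$. By extremality $v$ is a multiple of $\mathbf 1_Z$, so $Y_{R'}(v)=0<Y_R(v)$. This proves the claim.

Triangulate each full-dimensional cone $K_{\gamma\gamma'}$ into simplicial cones spanned by its extreme rays. Take one such cone, with generators $v_1,\dots,v_d$ normalized so that $Y_R(v_l)=\xi_l$ and $Y_{R'}(v_l)=1-\xi_l$. The generators are linearly independent, so by the claim at most $d-|D|$ of the $\xi_l$ equal $1/2$. This cone contributes to $V(x,y)$ a constant multiple of
$$
T(x,y)=\operatorname{vol}\Big\{t\in\mathbb R_+^d:\sum t_l\xi_l\le x,\ \sum t_l(1-\xi_l)\le y\Big\}.
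$$
Add two slack variables, with $\xi_{d+1}=1$ and $\xi_{d+2}=0$. Then $T$ is the density of the image of Lebesgue measure on $\mathbb R_+^{d+2}$ under $t\mapsto\sum t_l(\xi_l,1-\xi_l)$. Therefore
$$
T(x,y)=\mathrm{const}\cdot(x+y)^d\,B\!\left(\frac{x}{x+y}\right),
$$
where $B$ is the B-spline in (F4). It is $C^{|D|}$ near $1/2$.

Summing over the cones shows that $V(\cdot,1)$ is $C^{|D|}$ near $1$. Since $|D|\ge k+k'+1$, this contradicts (6.1) and (M1).

### Case B: the first-order term vanishes

Let $z=(m-a,b+1)$. If a path in $R$ meets $S$, then its cells before $S$ are smaller than $z$ and its cells after $S$ are larger than $z$. Replacing its part in $S$ by the single cell $z$ therefore gives a chain.

Suppose that $Y_S(c)\le1$. Then $Y_R(v,yc)=Y_R(v,0)$ whenever $v_z\ge y$, and always $Y_R(v,yc)\le Y_R(v,0)+y$. So any $v$ counted by $\phi(0)$ but not by $\phi(yc)$ satisfies
$$
v_z<y\qquad\text{and}\qquad 1-y<Y_R(v,0)\le1 .
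$$
The cell $(1,1)$ lies on every path, is not in $S$, and differs from $z$. Given the other coordinates, the second condition confines $v_{11}$ to an interval of length $y$. All coordinates are at most $1$. Hence
$$
0\le\phi(0)-\phi(yc)\le y^2 .
$$
By (6.3), $V(1,y)=\mathrm{const}\cdot y^{|R'|}(1+O(y^2))$. Since $k>0$, this contradicts (6.1) and (M2).

### Case C: the first-order term is too large

Here $a=m$, and $U=R\setminus S$ is an $m\times k$ box. Put $\sigma(c)=\sum_{j=1}^bc_{mj}$. If $Y_S(c)\le1$, then
$$
Y_U(v)+y\,\sigma(c)\le Y_R(v,yc)\le Y_U(v)+y .
$$
By homogeneity of $Y_U$, for $y<1$,
$$
(1-y)^{mk}\le\frac{\phi(yc)}{\phi(0)}\le(1-y\,\sigma(c))^{mk}.
$$
Insert this in (6.3) and compare with (M2) using (6.1). The leading constants must agree, and the first-order terms then give
$$
\sum_{j=1}^b\mathbb E\,\omega_{mj}\le b\,\theta.\tag{6.4}
$$

The box $R'$ is compatible with its own last row. By (1)⇒(3) with unit rates, the volume identity (6.1) holds for that pair. Thus $\sum_j\omega_{mj}$ and $\sum_j|\Omega_{mj}|^2$ have the same law, and
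$$
\sum_{j=1}^n\mathbb E\,\omega_{mj}=n\,\theta.\tag{6.5}
$$

Finally, we show that $\mathbb E\,\omega_{mj}$ is strictly decreasing in $j$. We have
$$
Y_{R'}(w)=\max_{1\le j\le n}\Big(Y_{[1,m-1]\times[1,j]}(w)+\sum_{l\ge j}w_{ml}\Big).
$$
If $w_{mj}<w_{m,j+1}$, swapping these two entries does not increase any of the tail sums. The swap therefore maps $\mathcal B\cap\{w_{mj}<w_{m,j+1}\}$ into $\mathcal B\cap\{w_{mj}>w_{m,j+1}\}$. It preserves volume and $|w_{mj}-w_{m,j+1}|$.

Its image misses a subset of positive volume. Indeed, all nonnegative arrays close to the one with $w_{mj}=w_{m-1,j+1}=2/3$ and zeros elsewhere lie in $\mathcal B$, while their swaps do not. Hence $\mathbb E\,\omega_{mj}>\mathbb E\,\omega_{m,j+1}$.

Since $b<n$, strict monotonicity and (6.5) give $\sum_{j\le b}\mathbb E\,\omega_{mj}>b\,\theta$. This contradicts (6.4), and completes the proof of Theorem 1. ∎
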